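\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\Rs}{\mathrm{R}^*}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Adjoint restriction and the Schr\"odinger operator]
{On the equivalence of adjoint restriction and Schr\"odinger
space-time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, based on an exact reproducing formula, of the
theorem of Lee, Rogers and Seeger that adjoint restriction to the
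paraboloid is equivalent to a sharp space-time estimate for the
Schr\"odinger equation with data in Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $I$ be a compact interval with nonempty interior, and consider the
free Schr\"odinger equation $i\partial_tu+\Delta u=0$ on $\R^d\times I$.
With the convention $\widehat f(\xi)=\int f(y)e^{-i\inn y\xi}dy$, a
Schwartz function $f$ evolves into
\begin{equation}\label{fourier}
Uf(x,t)=e^{it\Delta}f(x)=\frac1{(2\pi)^d}\int\widehat f(\xi)\,
e^{i\inn x\xi-it|\xi|^2}\,d\xi.
\end{equation}
For $t\ne0$ we also have
\begin{equation}\label{kernel}
Uf(\cdot,t)=K_t*f,\qquad K_t(x)=(4\pi it)^{-d/2}e^{i|x|^2/4t},
\end{equation}
and this defines $Uf$ for every integrable $f$. The purpose of this
note is to simplify the proof of the result that ties the
$L^q(\R^d\times I)$ estimates for $U$ to the Fourier restriction problem.

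\subsection*{\it The equivalence with adjoint restriction}
The adjoint restriction operator for the truncated paraboloid is
\[
\cE g(\xi,s)=\int_{|y|\le1}g(y)\,e^{is|y|^2-i\inn\xi y}\,dy,
\qquad(\xi,s)\in\R^d\times\R.
\]
Following \cite{LRS}, we write $\Rs(p\to q)$ for the assertion that
$\|\cE g\|_{L^q(\R^{d+1})}\le C\|g\|_p$ for all $g\in L^p(\R^d)$.
The Besov norms are
$\|f\|_{B^p_{\alpha,\nu}}=(\sum_{k\ge0}2^{k\alpha\nu}\|P_kf\|_p^\nu)^{1/\nu}$.
Here $\sum_{k\ge0}P_k$ is the usual smooth dyadic decomposition of the
identity, with $P_0$ supported at frequencies $|\xi|\le2$ and $P_k$,
$k\ge1$, at frequencies $2^{k-1}\le|\xi|\le2^{k+1}$.

\begin{theorem}[{Lee, Rogers and Seeger \cite[Theorem 1.1]{LRS}}]
\label{main}
Let $2\le p\le q<\infty$, $0<\nu\le2$, and put
$\alpha=d(1-\frac1p-\frac1q)-\frac2q$. Then each of the following
statements implies the other.

(i) $\Rs(p\to q)$.

(ii) $\|Uf\|_{L^q(\R^d\times I)}\le C\|f\|_{B^p_{\alpha,\nu}}$ for all
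Schwartz functions $f$.
\end{theorem}

By density, (ii) says that $U$ extends to a bounded operator on
$B^p_{\alpha,\nu}$. As in \cite{LRS}, the implication
(ii)$\,\Rightarrow\,$(i) will be proved for every $\nu>0$.

\subsection*{\it Earlier arguments}
Expanding the square in \eqref{kernel} converts $U$ into $\cE$ when the
data are supported in a ball. Rogers \cite{Ro} used this to deduce
space-time estimates from adjoint restriction, with an
$\varepsilon$-loss of derivatives. A similar device appears in Carbery's
work \cite{Ca} on Bochner--Riesz multipliers, and Gan, Oh and Wu
\cite{GOW} have extended Rogers' argument to fractional equations.
Theorem~\ref{main} has no loss, and it remains in use for transferring
new restriction theorems to $U$; see for example \cite{OA}.

The difficulty is that one has to work with data which are localized in
frequency, and these cannot be supported in a ball. The customary remedy,
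going back to Fefferman \cite{Fe}, is to decompose space into cubes and
estimate the tails of a frequency localized kernel; see
\cite{Ro,RS,LRS}. In \cite{LRS} that kernel is then expanded by
stationary phase, its amplitudes are removed with Fourier series, and the
errors are absorbed by means of a lower bound for the operator norm. The
converse requires a further dyadic analysis of error terms. Those
arguments also yield a mixed-norm variant \cite[Theorem 2.1]{LRS}, which
we do not consider.

\subsection*{\it A reproducing formula}
Our proof has no asymptotic expansions and no error terms. If
$\widehat f$ is supported in the unit ball, $T\ge1$ and $0<|t|\le T$, we
show that
\begin{equation}\label{repro}
Uf(x,t)=\int a(x-w)\,U[f\chi_{B(w,T)}](x,t)\,dw,
\end{equation}
where $a=a_{t,T}$ is an explicit Schwartz function with
$\|a\|_{q'}\lc T^{-d/q}$. The data on the right are supported in balls
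and carry no frequency cutoff, so that $\Rs(p\to q)$ applies to them
directly. The converse follows by testing (ii) on one family of functions
and passing to a limit. Apart from \eqref{kernel} and elementary Fourier
analysis, the only result we quote is the Littlewood--Paley inequality.

Both directions rest on Lemma~\ref{chirp}, a form of the classical
factorization of $e^{it\Delta}$ into quadratic phases, a dilation and a
Fourier transform. We have not seen its consequence \eqref{repro}
elsewhere. The passage from $U$ to $\cE$ is that of \cite{Ca,Ro,LRS}, and
the dyadic summation in time is as in \cite[Lemma 2.4]{LRS}. Our test
functions are the focusing examples of \cite{Ro,RS,LRS}, with an
arbitrary profile in place of a fixed bump.

\medskip

{\it Organization of this paper.} The formula \eqref{repro} and the
implication (i)$\,\Rightarrow\,$(ii) are established in
\S\ref{suff}, and the converse in \S\ref{nec}.

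\medskip

{\it Notation.} $B(w,T)$ is the closed ball with centre $w$ and radius
$T$, and $\cS$ is the Schwartz class. Constants implicit in $\lc$ and
$\approx$ may depend on $d,p,q,\nu,I$ and on the constant in whichever of
(i), (ii) is being assumed. We use two immediate consequences of
\eqref{fourier}. For $\phi\in\cS$ the map $s\mapsto e^{is\Delta}\phi$ is
continuous into $\cS$, hence into every $L^m$, $1\le m\le\infty$; and
\begin{equation}\label{scaling}
e^{it\Delta}[\phi(\rho\,\cdot)]=(e^{it\rho^2\Delta}\phi)(\rho\,\cdot),
\qquad\rho\in\R\setminus\{0\}.
\end{equation}

\section{From adjoint restriction to space-time estimates}\label{suff}

It is convenient to work at unit frequency and over long times, as in
\cite[\S3]{RS}. Set $\delta=d(\frac12-\frac1p)$, so that
\begin{equation}\label{exponents}
\alpha=2\delta+\tfrac dp-\tfrac{d+2}q=d-\tfrac dp-\tfrac{d+2}q.
\end{equation}

\begin{proposition}\label{unit}
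Let $2\le p\le q<\infty$ and assume $\Rs(p\to q)$. If $f\in\cS$ and
$\supp\widehat f\subset B(0,1)$, then
\[
\|Uf\|_{L^q(\R^d\times[-R,R])}\lc R^\delta\|f\|_p,\qquad R\ge1.
\]
\end{proposition}

We first explain how this gives one half of the theorem.

\begin{proof}[Proof of Theorem \ref{main}, (i)$\,\Rightarrow\,$(ii)]
Fix $L\ge1$ with $I\subset[-L,L]$. Let $\la=2^{k+1}$ and
$f_k=(P_kf)(\cdot/\la)$, so that $\supp\widehat{f_k}\subset B(0,1)$ and
$UP_kf(x,t)=Uf_k(\la x,\la^2t)$. By Proposition~\ref{unit} with
$R=L\la^2$, and \eqref{exponents},
\[
\|UP_kf\|_{L^q(\R^d\times I)}\lc\la^{-\frac{d+2}q+2\delta}\|f_k\|_p
=\la^\alpha\|P_kf\|_p.
\]
The Littlewood--Paley inequality \cite{St} states that
$\|F\|_q\lc\|(\sum_{k\ge0}|P_kF|^2)^{1/2}\|_q$ for $F\in\cS$ and
$1<q<\infty$. We apply it to $F=Uf(\cdot,t)$, integrate the $q$th power
over $I$, and use the triangle inequality in $L^{q/2}$. This gives
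\[
\|Uf\|_{L^q(\R^d\times I)}^2\lc\sum_{k\ge0}\|UP_kf\|_{L^q(\R^d\times I)}^2
\lc\sum_{k\ge0}2^{2k\alpha}\|P_kf\|_p^2\le\|f\|_{B^p_{\alpha,\nu}}^2,
\]
where the last step uses $\nu\le2$.
\end{proof}

For the proposition we need two identities.

\begin{lemma}\label{chirp}
Let $\kappa\in\cS$ and $t\ne0$. The Fourier transform of the product
$K_t\cdot e^{-it\Delta}\kappa$ is $e^{-it|\xi|^2}\kappa(2t\xi)$.
\end{lemma}

\begin{proof}
We have $K_t(x)e^{-i\inn x\xi}=e^{-it|\xi|^2}K_t(2t\xi-x)$. Integrate
this against $e^{-it\Delta}\kappa(x)$ and use
$K_t*e^{-it\Delta}\kappa=\kappa$.
\end{proof}

\begin{lemma}\label{local}
Let $T\ge1$ and $0<|t|\le T$. There is an $a\in\cS$, with
$\|a\|_{q'}\lc T^{-d/q}$, such that \eqref{repro} holds for all $x\in\R^d$
and all $f\in\cS$ with $\supp\widehat f\subset B(0,1)$. In particular,
\begin{equation}\label{pointwise}
|Uf(x,t)|^q\lc T^{-d}\int\big|U[f\chi_{B(w,T)}](x,t)\big|^q\,dw.
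\end{equation}
\end{lemma}

\begin{proof}
Fix $b\in C_c^\infty(\R^d)$ equal to $|B(0,1)|^{-1}$ on $B(0,3)$, and put
\[
b_T=T^{-d}b(\cdot/T),\qquad\kappa=b_T*\chi_{B(0,T)},\qquad
a=e^{-it\Delta}b_T.
\]
Then $\kappa=1$ on $B(0,2T)$, so that $\kappa(2t\xi)=1$ on the support of
$\widehat f$. By Lemma~\ref{chirp},
\[
Uf(x,t)=\int K_t(x-y)\,(e^{-it\Delta}\kappa)(x-y)\,f(y)\,dy.
\]
Since $e^{-it\Delta}\kappa=a*\chi_{B(0,T)}$, we have
\[
(e^{-it\Delta}\kappa)(x-y)=\int a(x-w)\,\chi_{B(w,T)}(y)\,dw.
\]
Inserting this and interchanging the absolutely convergent integrals, we
obtain \eqref{repro}. By \eqref{scaling} and $|t|T^{-2}\le1$,
\[
\|a\|_{q'}=T^{-d/q}\|e^{-itT^{-2}\Delta}b\|_{q'}\lc T^{-d/q},
\]
and \eqref{pointwise} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
By \eqref{fourier}, $Uf(x,t)=(2\pi)^{-d}\cE\widehat f(-x,-t)$. Thus
Plancherel's theorem settles the case $p=2$, and we may suppose that
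$\delta>0$.

For $T\ge1$ let $S_T=\{(x,t):T/2\le|t|\le T\}$. If $h\in L^p$ is
supported in $B(0,T)$, then expanding the square in \eqref{kernel} gives
\[
|Uh(x,t)|=(4\pi|t|)^{-d/2}\,T^d\,
\Big|\cE[h(T\cdot)]\Big(\frac{Tx}{2t},\frac{T^2}{4t}\Big)\Big|.
\]
The map $(x,t)\mapsto(\frac{Tx}{2t},\frac{T^2}{4t})$ is injective on
$S_T$, with Jacobian $(\frac T{2|t|})^{d+2}\approx1$. Hence
$\Rs(p\to q)$ yields
\[
\|Uh\|_{L^q(S_T)}\lc T^{d/2}\|h(T\cdot)\|_p=T^\delta\|h\|_p.
\]
By translation invariance the same bound holds when $h$ is supported in
any ball of radius $T$. We now integrate \eqref{pointwise} over $S_T$ and
use $q\ge p$, to find that
\begin{align*}
\|Uf\|_{L^q(S_T)}^q
&\lc T^{\delta q-d}\int\|f\chi_{B(w,T)}\|_p^q\,dw\\
&\le T^{\delta q-d}\,\|f\|_p^{q-p}\int\|f\chi_{B(w,T)}\|_p^p\,dw
\,\approx\,T^{\delta q}\|f\|_p^q.
\end{align*}
As $\delta>0$, summing over $T=2^j$ with $1\le2^j\le2R$ gives the required
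bound on the region $1\le|t|\le R$.

For $|t|\le1$, fix $\psi\in\cS$ with $\widehat\psi=1$ on $B(0,1)$. Then
$Uf(\cdot,t)=(e^{it\Delta}\psi)*f$, and $e^{it\Delta}\psi$ is bounded in
$L^1\cap L^\infty$ uniformly in these $t$. Young's inequality gives
$\|Uf(\cdot,t)\|_q\lc\|f\|_p$, which completes the proof.
\end{proof}

\section{From space-time estimates to adjoint restriction}\label{nec}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\,\Rightarrow\,$(i)]
Here $\nu>0$ is arbitrary. Fix $\tau\ne0$ in the interior of $I$. Let
$g\in C_c^\infty$ be supported in $B(0,1)$, let $G=g(\cdot-2e_1)$, and for
$\la>2$ define $f_\la\in\cS$ by
\[
\widehat{f_\la}(\xi)=e^{i\tau|\xi|^2}G(\xi/\la).
\]
We compute both sides of (ii) for this function.

The substitution $\xi=\la(y+2e_1)$ in \eqref{fourier} shows that
\[
|Uf_\la(x,t)|=\Big(\frac\la{2\pi}\Big)^d\,|\cE g(-\la x-4se_1,s)|,
\qquad s=\la^2(\tau-t).
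\]
Therefore, with $J_\la=\{\la^2(\tau-t):t\in I\}$,
\begin{equation}\label{left}
\|Uf_\la\|_{L^q(\R^d\times I)}
=(2\pi)^{-d}\la^{d-\frac{d+2}q}\,\|\cE g\|_{L^q(\R^d\times J_\la)}.
\end{equation}

Next, Lemma~\ref{chirp} with $t=-\tau$ and $\kappa=G(-\cdot/2\tau\la)$
gives $f_\la=K_{-\tau}\cdot e^{i\tau\Delta}\kappa$. By \eqref{scaling},
\[
\|f_\la\|_p=(4\pi|\tau|)^{-d/2}(2|\tau|\la)^{d/p}\,
\big\|e^{i\Delta/(4\tau\la^2)}G\big\|_p.
\]
Since $\widehat{f_\la}$ is supported where $\la\le|\xi|\le3\la$, we have
$P_kf_\la=0$ unless $2^k\approx\la$. The $P_k$ are uniformly bounded on
$L^p$, and so
\begin{equation}\label{right}
\|f_\la\|_{B^p_{\alpha,\nu}}\lc\la^\alpha\|f_\la\|_p
\lc\la^{\alpha+\frac dp}\,\big\|e^{i\Delta/(4\tau\la^2)}G\big\|_p.
\end{equation}

By \eqref{exponents} the powers of $\la$ in \eqref{left} and
\eqref{right} agree. Thus (ii) implies that
\[
\|\cE g\|_{L^q(\R^d\times J_\la)}\le C\,
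\big\|e^{i\Delta/(4\tau\la^2)}G\big\|_p,
\]
with $C$ independent of $g$ and $\la$. As $\la\to\infty$, the intervals
$J_\la$ increase to $\R$ and the norm on the right tends to
$\|G\|_p=\|g\|_p$. We conclude that
$\|\cE g\|_{L^q(\R^{d+1})}\le C\|g\|_p$. Finally, such $g$ are dense in
$L^p(B(0,1))$, and convergence in that space implies uniform convergence
of $\cE g$. By Fatou's lemma the inequality extends to all $g\in L^p$,
which is $\Rs(p\to q)$.
\end{proof}

\end{document}
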